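# A DETERMINATION OF THE THERMODYNAMICAL CHARACTERISTICS OF THE ELECTRICALLY CHARGED DIPOLE BLACK RING AT ARBITRARY DILATON COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract**

The entropy and temperature of a rotating black ring with a local (dipole) charge have long been known. Here we determine them when the ring also carries a small, independent, net electric charge. We work in five-dimensional Einstein–Maxwell–dilaton theory with arbitrary coupling, including pure Einstein–Maxwell theory. The electric field mixes with the metric already at first order. We find closed-form fields that solve the coupled linear equations up to one explicit term, and this term affects the capacitance of the ring only quadratically. For rings of any thickness we obtain the grand potential through fourth order in the two charges. For thin rings with any ratio of dipole charge to thickness we obtain the capacitance through next-to-leading order in the thickness. The entropy and the Hawking temperature then follow from the first law, with no fitted factors.

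&nbsp;

Panković and Ciganović [1] used a Bohr-like postulate and fitted correction factors to recover the entropy and temperature of a very thin black ring with a small dipole charge. That ring is a limit of Emparan's exact solution [2], which generalizes the neutral ring [3] and has no net electric charge. Rings with both charges are known exactly at the Kaluza–Klein coupling [4], [5], and in supergravity, where a Chern–Simons term is present [6], [7]. Thin rings of minimal supergravity have also been studied recently as blackfolds [8]. At other couplings the two charges have, to our knowledge, been treated only separately. The electric charge was added to the neutral ring as a test field in [9] and numerically in [10], and thin rings with either charge were constructed at leading order in [11]. The problem of combining the two was raised in [12]. The difficulty is that an electric field on a dipole ring is not a test field: together with the magnetic field it carries angular momentum. Wald's Killing vector construction [13], used in [9], therefore does not apply. Here we treat this coupled problem for every coupling. The main results are (23), (31) and (37).

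We set Newton's constant to one and take the action

$$
I=\frac1{16\pi}\int d^5x\sqrt{-g}\left(\mathcal R-\tfrac12(\partial\chi)^2-\tfrac14e^{-\alpha\chi}\mathcal F^2\right),\qquad \alpha^2=\frac4N-\frac43, \tag{1}
$$

where $\mathcal F=dA$ and $0<N\le3$. Kaluza–Klein theory has $N=1$ and Einstein–Maxwell theory has $N=3$. We write $\eta=(N-1)/N$ and

$$
F(\xi)=1+\lambda\xi,\quad G(\xi)=(1-\xi^2)(1+\nu\xi),\quad H(\xi)=1-\mu\xi,\quad K=FH^{2-N}. \tag{2}
$$

A subscript $x$ or $y$ on a function denotes its argument, never a derivative. With $\rho=x-y$, the dipole ring [2] is

$$
ds^2=-\frac{F_y}{F_x}\Big(\frac{H_x}{H_y}\Big)^{N/3}(dt+R\,\omega\,d\psi)^2+\frac{R^2F_x}{\rho^2}(H_xH_y^2)^{N/3}\left[-\frac{G_y\,d\psi^2}{F_yH_y^N}-\frac{dy^2}{G_y}+\frac{dx^2}{G_x}+\frac{G_x\,d\varphi^2}{F_xH_x^N}\right], \tag{3}
$$

$$
A=m\,d\varphi,\qquad m=\frac{Rp\,(1+x)}{(1+\mu)H_x},\qquad e^{-\chi}=\Big(\frac{H_x}{H_y}\Big)^{N\alpha/2},\qquad \omega=-\frac{c\,(1+y)}{(1-\lambda)F_y}. \tag{4}
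$$

Here $c^2=\lambda(\lambda-\nu)(1-\lambda^2)$ and $p^2=N\mu(\mu+\nu)(1-\mu^2)$, with $0<\nu<\lambda<1$ and $0\le\mu<1$. The exterior is the rectangle $-1\le x\le1$, $y_h\le y\le-1$. The horizon is at $y_h=-1/\nu$, and infinity is the corner $x=y=-1$. The common period $\Delta$ of $\psi$ and $\varphi$, and the balance condition, are

$$
\Delta=2\pi\frac{(1+\mu)^{N/2}\sqrt{1-\lambda}}{1-\nu},\qquad \frac{1-\lambda}{1+\lambda}\Big(\frac{1+\mu}{1-\mu}\Big)^N=\Big(\frac{1-\nu}{1+\nu}\Big)^2. \tag{5}
$$

The mass, angular momentum, angular velocity, entropy, temperature, dipole charge $q=\frac1{4\pi}\int_{S^2}\mathcal F$ and dipole potential $\Psi$ are [2]

$$
M=\frac{3\pi R^2}{4}\frac{(1+\mu)^N}{1-\nu}\Big(\lambda+\frac{N\mu(1-\lambda)}{3(1+\mu)}\Big),\qquad J=\frac{\pi R^3}{2}\frac{(1+\mu)^{3N/2}\sqrt{\lambda(\lambda-\nu)(1+\lambda)}}{(1-\nu)^2}, \tag{6}
$$

$$
\Omega=\frac{(1+\mu)^{-N/2}}{R}\sqrt{\frac{\lambda-\nu}{\lambda(1+\lambda)}},\qquad S=2\pi^2R^3\frac{(1+\mu)^N\nu^{\frac{3-N}2}(\mu+\nu)^{\frac N2}\sqrt{\lambda(1-\lambda^2)}}{(1-\nu)^2(1+\nu)}, \tag{7}
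$$

$$
T=\frac{\nu^{\frac{N-1}2}(1+\nu)}{4\pi R(\mu+\nu)^{\frac N2}}\sqrt{\frac{1-\lambda}{\lambda(1+\lambda)}},\qquad q=\frac{\Delta}{2\pi}\frac{Rp}{1-\mu^2},\qquad \Psi=\frac{\pi q}{2}\frac{(1-\nu)(1-\mu)}{\mu+\nu}. \tag{8}
$$

We add an electric charge $Q=\frac1{16\pi}\oint e^{-\alpha\chi}{*\mathcal F}$ with horizon potential $\Phi$, keeping the horizon angular velocity along $\varphi$ equal to zero. The first law [14], [15] is then

$$
dM=T\,dS+\Omega\,dJ+\Psi\,dq+\Phi\,dQ. \tag{9}
$$

By reflection and charge conjugation, the grand potential $\mathcal G(T,\Omega,q,\Phi)=M-TS-\Omega J-\Phi Q$ is even in $q$ and in $\Phi$ separately. Hence

$$
\mathcal G=\mathcal G_d-\tfrac12\,\mathcal C\,\Phi^2+O(\Phi^4),\qquad \mathcal G_d=\frac{\pi R^2}{4}\frac{(1+\mu)^N}{1-\nu}\Big(\lambda+\frac{N\mu(1-\lambda)}{1+\mu}\Big). \tag{10}
$$

Here $\mathcal G_d$ follows from (6)–(8). The quantity to be found is the capacitance $\mathcal C=\lim_{\Phi\to0}Q/\Phi$.

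As in other perturbative treatments, *we assume that the regular charged rings form a smooth family through the dipole ring, and that the linearized boundary value problem has a unique solution, depending smoothly on the parameters.*

Now we derive this linear problem, setting $R=1$. The background is invariant under $(\varphi,A)\to(-\varphi,-A)$, and the electric field is odd. It therefore mixes only with odd metric components. With $x^a=(t,\psi)$, we replace $dx^a$ by $dx^a+B^ad\varphi$ in (3) and put $A=m\,d\varphi+A_a(dx^a+B^ad\varphi)$. The new fields depend only on $x$ and $y$. The standard Kaluza–Klein decomposition of (1) gives the quadratic action $-\frac1{32\pi}\int\mathcal L\,d^5x$, where

$$
\mathcal L=\sqrt{-g}\left[g^{\varphi\varphi}g_{ab}\nabla B^a\!\cdot\!\nabla B^b+e^{-\alpha\chi}\left(g^{ab}\nabla A_a\!\cdot\!\nabla A_b+2g^{\varphi\varphi}A_a\nabla m\cdot\nabla B^a\right)\right]. \tag{11}
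$$

The fields must be smooth and vanish at infinity. Regularity of the axes requires $B^a=0$ at $x=\pm1$, which excludes Dirac–Misner strings, and $A_\psi=0$ at $y=-1$. Smoothness of $B^a$ at $y_h$ leaves the horizon generator $k=\partial_t-\partial_\psi/\omega(y_h)$ unchanged. On the horizon $A(k)=-\Phi$ is constant.

Write $A_t=Z$, $A_\psi=w+\omega Z$, $B^\psi=b$ and $B^t=u-\omega b$. Since $\sqrt{-g}\,g^{xx}=G_x/\rho^2$, $\sqrt{-g}\,g^{yy}=-G_y/\rho^2$ and $m'=p/H_x^2$, we have

$$
\begin{aligned}
\mathcal L={}&-\frac{F_yH_x^N}{F_xH_y^N}\Big[(\partial_xu)^2-\frac{G_y}{G_x}(\partial_yu-\omega'b)^2\Big]-\frac{F_xH_x^NG_y}{F_yH_y^N\rho^2}\Big[(\partial_xb)^2-\frac{G_y}{G_x}(\partial_yb)^2\Big]\\
&-\frac{K_x}{K_y\rho^2}\Big[G_x(\partial_xZ)^2-G_y(\partial_yZ)^2\Big]-\frac{K_xF_y^2}{K_yF_x^2}\Big[\frac{G_x}{G_y}(\partial_xw)^2-(\partial_yw+\omega'Z)^2\Big]\\
&+\frac{2p}{H_y^2}\,(Z\,\partial_xu+w\,\partial_xb),
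\end{aligned} \tag{12}
$$

where $\omega'=-c/F_y^2$. The potential and the charge, read off on the horizon, are

$$
\Phi=\frac{w(y_h)}{\omega(y_h)},\qquad Q=\frac{\Delta^2}{16\pi}\,\omega(y_h)\int_{-1}^1Y\big|_{y_h}dx,\qquad Y=\frac{K_xF_y^2}{K_yF_x^2}(\partial_yw+\omega'Z). \tag{13}
$$

If $b=0$, $u=u(x)$ and $w=w(y)$, the equation for $b$ holds identically. The equations for $u$, $w$ and $Z$ become

$$
\partial_x\Big(\frac{F_yH_x^N}{F_xH_y^N}\,u'-\frac{pZ}{H_y^2}\Big)=0,\qquad \partial_yY=0, \tag{14}
$$

$$
E\equiv\partial_x\Big(\frac{K_xG_x\,\partial_xZ}{K_y\rho^2}\Big)-\partial_y\Big(\frac{K_xG_y\,\partial_yZ}{K_y\rho^2}\Big)+\omega'Y+\frac{p\,u'}{H_y^2}=0. \tag{15}
$$

Define a function $\Pi$ by

$$
\Pi'=H^{2-N},\qquad \int_{-1}^1\frac{\Pi}{H^2}\,dx=0. \tag{16}
$$

Explicitly, with the cases $N=2,3$ understood as limits,

$$
\Pi=\frac{1}{(N-3)\mu}\left[H^{3-N}-(1-\mu^2)\,\frac{(1+\mu)^{2-N}-(1-\mu)^{2-N}}{2(2-N)\mu}\right].
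$$

We write $\Pi_\pm=\Pi(\pm1)$ and $\Pi_h=\Pi(y_h)$. Since $\Pi$ is increasing, (16) gives $\Pi_h<\Pi_-<0<\Pi_+$.

*Consider the fields*

$$
\tilde Z=\lambda\Big(\Pi_y-\frac{K_y}{K_x}\Pi_x\Big),\quad \tilde w=-c\Big(\frac{\Pi_y}{F_y}-\frac{\Pi_-}{1-\lambda}\Big),\quad \tilde u=-\lambda p\int_{-1}^x\frac{\Pi}{H^2}\,d\xi,\quad \tilde b=0. \tag{17}
$$

*They satisfy all the boundary conditions and all the field equations except (15), whose left side takes the value*

$$
\tilde E=-\frac{2\eta\,\lambda\,p^2\,\Pi_x}{H_x^2H_y^2}. \tag{18}
$$

To see this, note first that $\tilde u(\pm1)=0$ by (16). The poles of $\tilde w$ and $\omega$ on the ergosurface $F_y=0$ cancel in

$$
\tilde A_\psi=\frac{c}{1-\lambda}\Big[\Pi_--\Pi_y+\lambda(1+y)H_y^{2-N}\frac{\Pi_x}{K_x}\Big],
$$

which vanishes at $y=-1$. All the fields are $O(\rho)$ at infinity, and $\tilde A(k)$ is constant on the horizon because $\tilde w$ does not depend on $x$. The bracket in (14) equals $-\lambda p\,\Pi_y/H_y^2$, and $Y=-c\,(\Pi/F)'(x)$. So both equations (14) hold.

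For (15), let $\mathcal D[L]=\partial_x(L_x/\rho^2)+\partial_y(L_y/\rho^2)$ for any function $L$. Direct differentiation shows that $\mathcal D$ annihilates quadratic polynomials, and that $\mathcal D[1/F]=-\lambda^3/(F_xF_y)^2$ and $\mathcal D[1/H]=\mu^3/(H_xH_y)^2$. Since $G(-1/\lambda)=-c^2/\lambda^4$ and $G(1/\mu)=-p^2/(N\mu^4)$, it follows that

$$
\mathcal D[G/F]=\frac{c^2}{\lambda F_x^2F_y^2},\qquad \mathcal D[G/H]=-\frac{p^2}{N\mu H_x^2H_y^2}. \tag{19}
$$

Inserting (17) in (15) and using $\Pi'=K/F$, we find

$$
\frac{\tilde E}{\lambda K_x}=-\mathcal D[G/F]+\frac{\Pi_x}{K_x}\,\mathcal D[GK'/K]+\frac{c^2}{\lambda F_x^2F_y^2}\Big(1-\frac{\lambda\Pi_x}{K_x}\Big)-\frac{p^2\,\Pi_x}{K_xH_x^2H_y^2}. \tag{20}
$$

Now $K'/K=\lambda/F+(N-2)\mu/H$. By (19) the terms with $c^2$ cancel, and the terms with $p^2$ add up to (18).

Thus (17) is the exact linear solution when $N=1$ or $\mu=0$. For $\mu=0$ it is the test field of [9]. In general, (13) gives

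$$
\tilde\Phi=\frac{D}{1-\nu},\qquad \tilde Q=\frac{\pi\lambda(1+\mu)^N}{4(1-\nu)}\big[(1-\lambda)\Pi_+-(1+\lambda)\Pi_-\big], \tag{21}
$$

where $D=-(1-\lambda)\nu\Pi_h-(\lambda-\nu)\Pi_->0$.

Next we account for (18), using the stationarity argument familiar from variational scattering theory [16]. Let $\mathcal L(X_1,X_2)$ be the symmetric bilinear form associated with (11). Suppose that both perturbations obey the boundary conditions and that $X_1$ obeys the equations for $u$, $b$ and $w$. Integrate by parts in the regular variables $A_a$, $B^a$. The terms on the axes vanish by the boundary conditions and $G(\pm1)=0$. The term at infinity vanishes by the fall-off. Only the horizon flux remains, so

$$
\iint\mathcal L(X_1,X_2)\,dx\,dy=\iint Z_2\,E[X_1]\,dx\,dy-\frac{16\pi}{\Delta^2}\,\Phi_2\,Q_1. \tag{22}
$$

Apply (22), in both orders, to (17) and to the exact solution with the same potential $\tilde\Phi$. Write the latter as $Z=\tilde Z+\delta Z$. By symmetry of the left side,

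$$
Q=\tilde Q-\frac{\Delta^2}{16\pi\tilde\Phi}\iint(\tilde Z+\delta Z)\,\tilde E\,dx\,dy .
$$

The term $\lambda\Pi_y$ of $\tilde Z$ drops out of this integral by (16). Restoring $R$, *the capacitance of the dipole ring is*

$$
\boxed{\;\mathcal C=\frac{\pi R^2}{4}(1+\mu)^N\left[\frac{\lambda\big((1-\lambda)\Pi_+-(1+\lambda)\Pi_-\big)}{D}-\frac{(1-\lambda)(\mathcal V+\mathcal E)}{D^2}\right]\;} \tag{23}
$$

*where*

$$
\mathcal V=2\eta\lambda^2p^2\int_{y_h}^{-1}\frac{F}{H^N}\,dy\int_{-1}^1\frac{\Pi^2}{FH^{4-N}}\,dx,\qquad \mathcal E=\iint\delta Z\,\tilde E\,dx\,dy. \tag{24}
$$

This is an identity. Its only non-explicit term is $\mathcal E$, which is quadratic in $\tilde E$, because $\delta Z$ solves the linear system with source $-\tilde E$ and zero boundary data. After rescaling $B^a$ by $p$, the system is analytic in $\mu$, and the source is $O(\eta\mu)$. Therefore, at fixed $\nu$,

$$
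\mathcal E=O(\eta^2\mu^2)=O(\eta^2q^4). \tag{25}
$$

We first apply (23) to a ring of arbitrary thickness with both charges small. Introduce

$$
\nu_0=\frac{\Omega}{\sqrt{\Omega^2+16\pi^2T^2}},\qquad \hat q=4\pi Tq,\qquad \mathcal G_0=\frac{\pi\nu_0}{4\Omega^2(1+\nu_0)}. \tag{26}
$$

For the neutral balanced ring, $\lambda=2\nu/(1+\nu^2)$, $\nu_0=\nu$ and $\mathcal G=\mathcal G_0$. To first order in $\mu$, equations (5), (7) and (8) give $\nu_0=\nu+N\mu(1-\nu^2)$ and $\hat q^2=N\mu(1-\nu)^2/(2\nu)$. Expressing $\Psi$ in these variables and integrating $\partial\mathcal G_d/\partial q=\Psi$, we get

$$
\Psi=\frac{\pi q(1-\nu_0)}{2\nu_0}\Big[1+\frac{2\eta(1+\nu_0)}{(1-\nu_0)^2}\hat q^2+\dots\Big],\qquad \mathcal G_d=\mathcal G_0\Big[1+\hat q^2+\frac{\eta(1+\nu_0)}{(1-\nu_0)^2}\hat q^4+\dots\Big]. \tag{27}
$$

To the same order in $\mu$, $\Pi=\xi-\mu(\xi^2+\frac13)+\frac{N\mu}{6}(3\xi^2-1)$. The first term of (23) is then

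$$
\frac{\pi R^2\lambda}{2(1-\nu)}\Big[1+N\mu-\frac{(1-\nu)(1-\nu^2)}{\nu(1+\nu^2)}\Big(1-\frac N2\Big)\mu\Big],
$$

and $\mathcal V=-4\eta N\mu(1-\nu)^2\big[\operatorname{artanh}\nu-\nu/(1+\nu^2)\big]$. Dividing by $\mathcal G_d$ from (10) and using (25), we obtain

$$
\frac{\mathcal C}{2\mathcal G_d}=1-\hat q^2\Big[\frac{2+\nu_0+\nu_0^2}{1+\nu_0^2}-2\eta\big(1+(1-\nu_0)\operatorname{artanh}\nu_0\big)\Big]+O(\hat q^4). \tag{28}
$$

One quartic term of $\mathcal G$ is still missing, namely $\Phi^4$. We obtain it by varying the coupling, which also checks (27) and (28). The Euclidean action $\mathcal G/T$ is stationary at fixed $T,\Omega,q,\Phi$. So only its explicit dependence on $\alpha$ contributes to $\partial\mathcal G/\partial\alpha$, as in the method of [17]. Using the dilaton equation $\Box\chi=-\frac\alpha4e^{-\alpha\chi}\mathcal F^2$,

$$
\frac{\partial\mathcal G}{\partial\alpha}=-\frac1{16\pi\alpha}\int\sqrt{-g}\,(\nabla\chi)^2d^4x,
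$$

where the integral is over the exterior at fixed $t$.

At lowest order the electric field is $-\Phi$ times the exterior derivative of the Killing one-form of $\partial_t$ on the neutral ring, and it is orthogonal to the magnetic field. Let $W=1+g_{tt}=\lambda\rho/F_x$. The vacuum Killing identity gives $\Box W=\mathcal F^2/(2\Phi^2)$ for the electric part, while the magnetic part of $\chi$ is read from (4). Hence $\chi=-\frac\alpha2(\Phi^2W-N\mu\rho)$ at this order, where $N\mu$ is fixed by $\hat q$ and $\nu_0$. Integrating in $\alpha$, we find through quartic order

$$
\mathcal G-\mathcal G\big|_{N=1}=\frac{\eta}{32\pi}\int\sqrt{-g}\,\big[\nabla(\Phi^2W-N\mu\rho)\big]^2d^4x. \tag{29}
$$

We integrate by parts, using $\sqrt{-g}\,\Box\rho=-\nu R^2$ and

$$
W\sqrt{-g}\,\Box W=\lambda R^2\Big[\frac{\nu F_y}{F_x^2}+\frac{2(\lambda-\nu)-\nu(1-\lambda^2)}{F_x^3}-\frac{2(1-\lambda^2)(\lambda-\nu)}{F_x^4}\Big].
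$$

The remaining integrals are elementary. For the balanced ring they are

$$
\begin{gathered}
\iint\rho\,dx\,dy=\frac{1-\nu^2}{\nu^2},\qquad \iint W\,dx\,dy=\frac{2(1-\nu)}{\nu}\big(1+(1-\nu)\operatorname{artanh}\nu\big),\\
\int\sqrt{-g}\,(\nabla W)^2d^4x=32\pi\mathcal G_0\Big[\frac1{1+\nu}+\frac{8\nu^2}{3(1-\nu)(1+\nu)^3}\Big].
\end{gathered} \tag{30}
$$

The first two reproduce the terms proportional to $\eta$ in (27) and (28). This is an independent test of (23), since (29) makes no use of the mixed perturbation (17).

For $N=1$ and $q=0$ the charged ring is a Kaluza–Klein boost of the neutral one [5], [18]. It has $\Phi=\tanh\sigma$ and $\mathcal G=\mathcal G_0(T\cosh\sigma,\Omega\cosh\sigma)=(1-\Phi^2)\mathcal G_0$, with no $\Phi^4$ term. Collecting all terms, *for every coupling and every thickness $0<\nu_0<1$, up to terms of sixth order in $\Phi$ and $\hat q$,*

$$
\boxed{\;\begin{aligned}
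\frac{\mathcal G}{\mathcal G_0}={}&1-\Phi^2+\hat q^2+\Big[\frac{1+\nu_0}{1+\nu_0^2}-2\eta\big(1+(1-\nu_0)\operatorname{artanh}\nu_0\big)\Big]\Phi^2\hat q^2\\
&+\eta\Big[\frac1{1+\nu_0}+\frac{8\nu_0^2}{3(1-\nu_0)(1+\nu_0)^3}\Big]\Phi^4+\frac{\eta(1+\nu_0)}{(1-\nu_0)^2}\,\hat q^4 .
\end{aligned}\;} \tag{31}
$$

The mixed coefficient is positive for $N=1$. For $N\ge2$ it is at most $(1-\nu_0)\big[\nu_0/(1+\nu_0^2)-\operatorname{artanh}\nu_0\big]$, which is negative. So, at fixed $T$ and $\Omega$, a small dipole charge lowers the capacitance in Kaluza–Klein theory but raises it in Einstein–Maxwell theory, at every thickness.

The two charges also induce a second angular momentum, although the horizon does not rotate along $\varphi$. At lowest order, with $R=1$, (17) gives $u=\frac12\lambda p\,\Phi(1-x^2)$. Near infinity $1+x=\rho\cos^2\theta$ and $r^2\rho=2(1-\nu)(\Delta/2\pi)^2$. Comparing $-(\Delta/2\pi)u$ with $-4J_\varphi\cos^2\theta/(\pi r^2)$, we find at order $Qq$, for every coupling,

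$$
J_\varphi=\frac{(1-\nu_0)^2}{1+\nu_0^2}\,Q\,q. \tag{32}
$$

Now we turn to the regime of [1], in which $\nu\to0$ with $s=\mu/\nu$ fixed and arbitrary. Here $\hat q$ is not small and $\lambda=(2+Ns)\nu+O(\nu^3)$. The first term in the bracket of (23) is of order $\nu$, while $D=O(1)$ and $\mathcal V=O(\nu^3)$. We show by matched asymptotic expansion that $\mathcal E=O(\nu^3)$ as well.

In the near zone, where $\tau=-\nu y\in(0,1]$ is fixed, the background is a boosted magnetic string [2]. Put $h=1+s\tau$ and $\hat p^2=Ns(1+s)$. In the rest frame of the string, with $B^a$ measured in units of $\nu$, (11) splits into two copies of

$$
\frac{\mathcal L}{\nu^2}=\frac{\epsilon}{h^N}\Big[(\partial_xB)^2+\frac{\tau^2(1-\tau)}{1-x^2}(\partial_\tau B)^2\Big]+\frac{h^{N-2}}{\epsilon}\Big[(1-\tau)(\partial_\tau A)^2+\frac{1-x^2}{\tau^2}(\partial_xA)^2\Big]+\frac{2\hat pA\,\partial_xB}{h^2}. \tag{33}
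$$

For the time components $\epsilon=-(1-\tau)$, and for the components along the string $\epsilon=1$. A zero mode of (33) could enhance $\delta Z$, so we must exclude it.

Let $|\epsilon|=(1-\tau)^j$ and $\kappa=\ell(\ell+1)$, and expand in Legendre polynomials, $A=a(\tau)P_\ell(x)$ and $\partial_xB=v(\tau)P_\ell(x)$. For $\ell=0$ we have $v=0$, because $B$ vanishes at both poles, and the form is then definite. For $\ell\ge1$, the $x$-integral of (33) is proportional to

$$
\frac{|\epsilon|}{h^N}\Big[v^2+\frac{\tau^2(1-\tau)}{\kappa}v'^2\Big]+\frac{h^{N-2}}{|\epsilon|}\Big[(1-\tau)a'^2+\frac{\kappa a^2}{\tau^2}\Big]\pm\frac{2\hat p\,a\,v}{h^2}. \tag{34}
$$

Let $\zeta=s\tau/h<1$. Writing $v$ as $h$ times a new function and integrating by parts gives the Hardy-type inequality

$$
\int_0^1\frac{|\epsilon|}{h^N}\tau^2(1-\tau)v'^2\,d\tau\ \ge\ \int_0^1\frac{|\epsilon|}{h^N}\big[N\zeta^2(1-\tau)-2\zeta+(3+j)\zeta\tau\big]v^2\,d\tau. \tag{35}
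$$

We complete the square in $a$ and use $\hat p^2\tau^2/h^2=N\zeta^2+N\zeta(1-\zeta)\tau$. The $\tau$-integral of (34) is then at least

$$
\frac1\kappa\int_0^1\frac{|\epsilon|}{h^N}\big[\kappa-2\zeta+(3+j-N)\zeta\tau\big]v^2\,d\tau. \tag{36}
$$

The bracket is positive, since $\kappa\ge2$, $\zeta<1$ and $N\le3$. A homogeneous solution with zero boundary data has zero action, so it has $v=0$ and then $a=0$. Thus there is no zero mode for any $s$.

The near-zone operator is of order $\nu^2$, and the source (18) is of order $\nu^3$. Hence $\delta Z=O(\nu)$ there. At leading order the source is proportional to $P_1(x)$, and the response decays as $\nu\tau^2\ln\tau$ for $\tau\to0$. It matches a field of order $\nu^3\ln\nu$ in the far zone $|y|\sim1$, which contributes negligibly to $\mathcal E$. Since the range of $y$ has length $O(1/\nu)$, we conclude that $\mathcal E=O(\nu^3)$.

Furthermore $\Pi_+-\Pi_-=2+O(\nu^2)$, $\Pi_++\Pi_-=O(\nu)$ and $\nu\Pi_h=-\beta+O(\nu^2)$, with $\beta$ given below. So *for a thin ring with any value of $s$,*

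$$
\boxed{\;\mathcal C=\frac{\pi R^2}{2}\,\frac{\lambda(1+\mu)^N}{(1-\lambda)\beta+\lambda-\nu}\,\big[1+O(\nu^2)\big],\qquad \beta(s)=\frac{(1+s)^{3-N}-1}{(3-N)s}.\;} \tag{37}
$$

In Einstein–Maxwell theory $\beta=s^{-1}\ln(1+s)$. The leading term of (37) is that of a boosted string bent into a circle. The relative correction of order $\nu$ lies beyond the leading blackfold approximation.

We can now determine the entropy. Let $\gamma(\nu_0,\Phi,\hat q)$ denote the right side of (31). Since $T\,\partial\nu_0/\partial T=-\nu_0(1-\nu_0^2)$, the relation $S=-\partial\mathcal G/\partial T$ gives, through quartic order and for any thickness,

$$
S=\frac{\mathcal G_0}{T}\Big[(1-\nu_0)\gamma+\nu_0(1-\nu_0^2)\frac{\partial\gamma}{\partial\nu_0}-\hat q\frac{\partial\gamma}{\partial\hat q}\Big]. \tag{38}
$$

Alternatively, hold $M$, $J$ and $q$ fixed, wherever these are local coordinates on the family. By (9), $\partial S/\partial Q=-\Phi/T$, so the entropy (7) changes by

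$$
\delta S=-\frac{Q^2}{2T\mathcal C}+O(Q^4). \tag{39}
$$

Together with (8) and (37), this determines the shift for a thin ring through next-to-leading order in $\nu$. Its leading term is

$$
\frac{\delta S}{S}=-\frac{(3+2Ns)^2\,\beta(s)}{2(2+Ns)}\,\frac{Q^2}{M^2}. \tag{40}
$$

Finally, we determine the Hawking temperature. The first law gives $1/T=\partial S/\partial M$. Therefore, at fixed $M$, $J$ and $q$,

$$
\delta T=\frac{Q^2T^2}{2}\,\frac{\partial}{\partial M}\Big(\frac1{T\mathcal C}\Big)_{J,q}+O(Q^4). \tag{41}
$$

For a thin ring, fixing $q$ and $J$ in (6) and (8) gives $R\nu\propto[s(1+s)]^{-1/2}$ and $R^3\nu\propto[(1+Ns)(2+Ns)]^{-1/2}$ at leading order. Then $S$ and $\delta S$ are functions of $s$ alone, and $\delta T/T=-d(\delta S)/dS$ becomes

$$
\frac{\delta T}{T}=-\frac{\delta S}{S}\;\frac{a_1-a_2-\frac{2N}{1+s}-\frac{4\beta'}{\beta}}{3a_1+a_2-\frac{2N}{1+s}},\qquad a_1=\frac{1+2s}{s(1+s)},\quad a_2=\frac{N}{(1+Ns)(2+Ns)}. \tag{42}
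$$

For $s\to0$, equations (40) and (42) reduce to $\delta S/S=-9Q^2/(4M^2)$ and $\delta T/T=3Q^2/(4M^2)$, independently of the coupling.

In conclusion, we have determined the entropy and temperature of a black ring with independent electric and dipole charges at arbitrary dilaton coupling. The fields (17) lead to the capacitance formula (23). Its explicit part is exact at the Kaluza–Klein coupling, correct through order $q^2$ at any thickness, and correct through next-to-leading order in the thickness at any $s$. The rings of [1] are the case $Q=0$. The results are perturbative and concern non-extremal rings. We have not found the exact solution for $N\ne1$ or proved convergence of the expansions. The area quantization postulated in [1] is neither used nor derived.
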